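\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\E{\mathrm{E}}
\def\V{\mathrm{Var}}
\def\opi{\overline{\pi}}
\def\cpi{\overline{\pi}^{\mathrm{cap}}}
\def\ts{\theta^{\star}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Bounds for Subsampling MCMC]{Sharp Perturbation Bounds for Subsampling MCMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subsampling MCMC estimates the likelihood of $n$ observations from $m$ of them and targets a perturbed posterior. Quiroz, Kohn, Villani and Tran state that its total variation error is $O(n^{-1}m^{-2})$. We show that this fails under their assumptions: in logistic regression the perturbed posterior is typically improper. Capping the estimator removes the defect and needs no tuning parameter. For the capped estimator we determine the worst-case error, with matching upper and lower bounds, for every subsample size, for growing dimension, and for control variates expanded at any point in a fixed neighbourhood of the mode. The bounds improve the earlier rate for an inexact expansion point by up to a factor $n^{1/6}$, and a change of divisor in the variance estimate gives $O(n^{-3/2}m^{-2})$ at the mode. We also prove that the unmodified sampler attains the same rates for exponentially many iterations, even when its stationary distribution is wrong or does not exist.
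\end{abstract}

\maketitle

\section{Introduction}

Each iteration of a standard Markov Chain Monte Carlo (MCMC) algorithm visits every observation, which is costly for large data sets. Many scalable algorithms accept a small change in the target distribution in return for cheaper iterations. Their use rests on knowing how large that change is.

\subsection*{Scalable MCMC}
\citet{bardenet} review the algorithms that use a random subset of the data in each iteration, and introduce control variates based on a Taylor expansion in the parameter. Some subsampling algorithms are exact. Those of \citet{cornish} and \citet{prado} need computable bounds on the Taylor remainders, and that of \citet{blockpoisson} uses signed weights. All three use a random number of observations. \citet{jacob} explain why an unbiased and nonnegative likelihood estimator is hard to obtain without such bounds.

\subsection*{Pseudo-marginal subsampling}
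\citet{qkvt}, hereafter QKVT, use a positive estimator that has a fixed subsample size and requires no bounds. They estimate the log-likelihood, apply the Gaussian bias correction of \citet{ceperley}, and run a pseudo-marginal (PM) algorithm \citep{andrieuroberts}. Their Theorem~1 states that the target is within $O(n^{-1}m^{-2})$ of the posterior in total variation when the control variates are expanded at the mode. Their Corollary~1 states the rate $O(n^2m^{-2}\wt n^{-3})$ for an expansion point at distance $O(\wt n^{-1/2})$ from the mode. Both results are upper bounds in fixed dimension. The theorem is applied by \citet{salomone}, and is still the guarantee quoted for this estimator \citep{stabilised,lu}.

\subsection*{Our contribution}
Let $p$ be the number of parameters, $\ts$ the mode and $\wt\theta$ the expansion point, and define $\wt n$ by $1/\wt n=\|\wt\theta-\ts\|^2+p/n$. We prove that on a fixed neighbourhood of the mode the worst-case perturbation error has the exact order
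\begin{equation}\label{eq:intro}
\min\left\{1,\ \frac{n^{1/2}}{\wt n},\ \frac{n^{3/2}}{m^2\,\wt n^{5/2}}+\frac{n^{5/2}}{m^2\,\wt n^{4}}\right\}.
\end{equation}
The constants do not depend on $p$, and there is no restriction on $m$ or on the variance of the estimator. The first term in the sum disappears if the sample variance has divisor $m-1$ instead of $m$. We also find the leading term of the proportional error, for which QKVT give a heuristic approximation.

The restriction to a neighbourhood is necessary. We give a logistic regression that satisfies the assumptions of QKVT and whose error tends to the largest possible value, for every $m\le n$. With a Gaussian prior and more than one effective parameter, the perturbed posterior of every logistic regression is improper. For bounded parameter spaces we give a criterion that decides whether the tails take over.

We then recover the rate \eqref{eq:intro} without the restriction in two ways. The first is a cap on the estimator, which uses only quantities that the algorithm already computes. The second is to bound the error of the unmodified chain at a finite time. After a short burn-in this error obeys \eqref{eq:intro} for $e^{cn}$ iterations, and the order of the exponent is sharp. This reconciles the counterexamples with the accurate results seen in practice.

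\subsection*{Related approaches}
QKVT (Section~3.3) observe that only the variation of the likelihood bias with $\theta$ affects the posterior. We make this quantitative by bounding the gradient of the log bias. The closest recent result is that of \citet{lu}, who replace the Gaussian correction by a signed Bessel factor. Without control variates they obtain the error $O(n^3m^{-2})$ under an analyticity condition; Section~\ref{sec:general} compares this with our bound. The divisor $m-1$ already appears in their work and in \citet{ceperley}. Our exact formula for the bias uses the Gaussian linearization of \citet{hubbard}. Restricted approximate chains and metastable chains are studied in other settings by \citet{medina} and \citet{mangoubi}, respectively.

\subsection*{Article outline}
Section~\ref{sec:est} defines the estimators and computes their bias. Section~\ref{sec:theory} states the main results. Section~\ref{sec:app} treats logistic regression and other control variates. The proofs are in Sections~\ref{sec:proofs} and~\ref{sec:logproofs} of the supplement, which follows the references.

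\section{Sampling-based Likelihood Estimators}\label{sec:est}

\subsection{The bias-corrected difference estimator}
Let $\theta\in\Theta\subseteq\mathbb R^p$, let $\ell(\theta)=\sum_{i=1}^n\ell_i(\theta)$ be the log-likelihood, and put $L=e^{\ell}$. The data are fixed throughout. Given control variates $q_i(\theta)$, write $q=\sum_iq_i$ and $d_i=\ell_i-q_i$. Let $u=(u_1,\dots,u_m)$ be independent uniform draws from $\{1,\dots,n\}$, with joint law $p_U$, and let $\wh\mu=m^{-1}\sum_jd_{u_j}$. The likelihood estimator is
\begin{equation}\label{eq:est}
\wh L(\theta,u)=\exp\big(q+\wh d\,\big),\qquad
\wh d=n\wh\mu-\frac{\eta n^2}{2m^2}\sum_{j=1}^m(d_{u_j}-\wh\mu)^2 .
\end{equation}
All our results cover two values of $\eta$. The value $\eta=1$ gives the estimator of QKVT. The value $\eta=m/(m-1)$, for $m\ge2$, corresponds to the unbiased sample variance. Define
\[
\beta=1-\eta\,\frac{m-1}{m},
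\]
so that $\beta=1/m$ in the first case and $\beta=0$ in the second.

For $V\in\mathbb R^n$ write $\av V=n^{-1}\sum_iV_i$. Functions and products of vectors act componentwise. Put
\[
X_i(\theta)=n\big(d_i(\theta)-\av{d(\theta)}\big),\qquad Y=X/m,\qquad \overline Y_u=\frac1m\sum_jY_{u_j}.
\]
The relative estimate and its expectation are then
\begin{equation}\label{eq:W}
W=\frac{\wh L}{L}=\exp\Big(\sum_jY_{u_j}-\frac\eta2\sum_j(Y_{u_j}-\overline Y_u)^2\Big),\qquad R=\E_{p_U}[W].
\end{equation}
The bias factor $R$ depends on $\theta$ only through $Y$. We write $R(\theta)$ or $R(Y)$ as convenient.

\subsection{An exact expression for the bias}
The average of $n^m$ terms that defines $R$ reduces to a univariate integral. Define
\[
\Lambda(a)=\log\av{e^{aY-\eta Y^2/2}},\qquad \phi(a)=\Lambda(a)-\frac{(a-1)^2}{2\eta},\qquad a\in\mathbb R.
\]

\begin{lemma}\label{lem:exact}
For all $m$ and $Y$,
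\[
R=\sqrt{\frac{m}{2\pi\eta}}\int_{\mathbb R}e^{m\phi(a)}\,da
\quad\text{and}\quad
0\le\log R-m\max_a\phi(a)\le\log\big(1+2\sqrt m\,\|Y\|_\infty\big).
\]
\end{lemma}

The next lemma is our main tool. It does not require $Y$ to be small.

\begin{lemma}\label{lem:grad}
Let $\av Y=\av V=0$ and $D(Y,V)=m^{-1}\frac{d}{dt}\log R(Y+tV)\big|_{t=0}$. There is an absolute constant $C$ such that
\begin{enumerate}
\item $|D(Y,V)|\le\sqrt3\,\|V\|_\infty$;
\item $\big|D(Y,V)-\beta\av{VY}-\tfrac12(3\beta-2)\av{VY^2}\big|\le C\|V\|_\infty\|Y\|_\infty^3$;
\item $|D(Y,V)|\le C\|V\|_\infty\min\{1,\ \beta\|Y\|_\infty+\|Y\|_\infty^2\}$.
\end{enumerate}
\end{lemma}

A directional derivative $\partial$ in $\theta$ satisfies $\partial\log R=D(Y,\partial X)$. Part (ii) therefore identifies the leading term of $\log R$ as
\begin{equation}\label{eq:Gamma}
\Gamma(\theta)=m\Big(\frac\beta2\av{Y^2}+\frac{3\beta-2}{6}\av{Y^3}\Big)
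=\frac\beta2\,\sigma_{LL}^2+\frac{3\beta-2}{6\sqrt m}\,\sigma_{LL}^3\Psi^{(3)}.
\end{equation}
Here $\sigma_{LL}^2=m\av{Y^2}$ is the variance of the log-likelihood estimator $q+n\wh\mu$, and $\Psi^{(3)}$ is the skewness of the $d_i$.

\subsection{Parameter expanded control variates}
Except in Section~\ref{sec:general}, $q_i$ is the second order Taylor polynomial of $\ell_i$ at a point $\wt\theta$. Let $p_\Theta$ be the prior density, let $F=\ell+\log p_\Theta$, and let $\pi\propto e^F$ be the posterior. The norm $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices.

\begin{ass}\label{ass:smooth}
The set $\Theta$ is convex, and $\ell_i$ and $\log p_\Theta$ are twice continuously differentiable. For some $M>0$ and all $i,\theta,\theta'$,
\[
\|\nabla^2\ell_i(\theta)-\nabla^2\ell_i(\theta')\|\le M\|\theta-\theta'\|,\qquad \|\nabla^2\log p_\Theta(\theta)\|\le M.
\]
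\end{ass}

\begin{ass}\label{ass:mode}
For some $\lambda\in(0,1]$, the set $\Theta$ contains the ball of radius $\lambda$ around a point $\ts$ with
\[
\nabla F(\ts)=0,\qquad \lambda nI\preceq-\nabla^2\ell(\ts)\preceq\lambda^{-1}nI.
\]
\end{ass}

These are non-asymptotic forms of Assumption~1 and conditions (A1)--(A4) of QKVT, with explicit upper bounds on the curvature and on the Hessian of the log prior. Define
\[
\delta=\frac{\lambda}{30(1+M)},\qquad B=\{\theta:\|\theta-\ts\|\le\delta\},\qquad F^\star=F(\ts).
\]
We make no assumption on the posterior tails, and keep $\pi(B^c)$ in the bounds. The relevant scales are
\begin{equation}\label{eq:scales}
r^2=\frac1{\wt n}=\|\wt\theta-\ts\|^2+\frac pn,\qquad g=\sqrt n\,r^2,\qquad z=\frac{nr^3}{m}.
\end{equation}
The distance from $\wt\theta$ to a typical posterior draw has order $r$. At such a draw $Y$ has order $z$, and $X$ changes by order $g$ over one posterior standard deviation. The error rate is
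\begin{equation}\label{eq:eps}
\varepsilon=g\,\min\{1,\ \beta z+z^2\}.
\end{equation}

Finally, with $\wt H=-\nabla^2\ell(\wt\theta)$, define the \emph{capped estimator}
\begin{equation}\label{eq:cap}
\wh L^{\mathrm{cap}}(\theta,u)=\exp\Big(q+\min\big\{\wh d,\ \tfrac14(\theta-\wt\theta)^T\wt H(\theta-\wt\theta)\big\}\Big).
\end{equation}
The quadratic form is already evaluated as part of $q(\theta)$. Neither $M$ nor $\lambda$ needs to be known.

\section{Subsampling MCMC Methodology}\label{sec:theory}

\subsection{The perturbed posteriors}
A PM algorithm based on $\wh L$ leaves the measure $\wh L(\theta,u)p_\Theta(\theta)p_U(u)$ invariant. We consider three marginal densities for $\theta$:
\[
\opi\propto R\,\pi,\qquad \opi^B\propto R\,\pi\,1_B,\qquad \cpi\propto\E_{p_U}[\wh L^{\mathrm{cap}}]\,p_\Theta .
\]
The first, when it can be normalized, is the perturbed posterior of QKVT. The second is the target if proposals outside $B$ are rejected, and the third is the target under \eqref{eq:cap}. Let $\pi^B$ be the posterior conditioned on $B$. We measure total variation by the $L^1$ norm $\|\cdot\|_1$, so the largest possible distance is 2.

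Throughout this section Assumptions~\ref{ass:smooth} and~\ref{ass:mode} hold and $r\le r_0$, where $r_0>0$ is a small constant depending only on $(\lambda,M)$. The positive constants $c$ and $C$ also depend only on $(\lambda,M)$ unless we say otherwise.

\subsection{Perturbation analysis - sharp rates}

\begin{thm}\label{thm:upper}
The following hold for all $m$, $n$, $p$ and $\wt\theta$ with $r\le r_0$.
\begin{enumerate}
\item $\|\opi^B-\pi^B\|_1\le C\varepsilon$ and $\|\cpi-\opi^B\|_1\le Ce^{-cn}$. Consequently,
\[
\|\cpi-\pi\|_1\le C\varepsilon+Ce^{-cn}+2\pi(B^c).
\]
\item If $\varepsilon\le c$, then for every $h\in L^2(\pi^B)$,
\[
\big|\E_{\opi^B}[h]-\E_{\pi^B}[h]\big|\le C\varepsilon\,\big(\V_{\pi^B}[h]\big)^{1/2}.
\]
\item If $\varepsilon\le c$, then the proportional error satisfies
\[
\E_{\pi^B}\left|\frac{\opi^B}{\pi^B}-1-\big(\Gamma-\E_{\pi^B}[\Gamma]\big)\right|\le C(gz^3+\varepsilon^2).
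\]
\end{enumerate}
\end{thm}

The rate $\varepsilon$ cannot be improved for these estimators anywhere in this range.

\begin{thm}\label{thm:lower}
Let $m$ and $p$ be arbitrary, let $n$ be a multiple of 3, and let $\sqrt{p/n}\le r\le r_0$. There are a model satisfying Assumptions~\ref{ass:smooth} and~\ref{ass:mode} and an expansion point with this value of $r$ such that each of $\opi$, $\opi^B$ and $\cpi$ is at distance at least $c\min\{1,\varepsilon\}$ from both $\pi$ and $\pi^B$.
\end{thm}

The proofs are in Section~\ref{sec:proofs}. To compare with QKVT, fix $p$ and impose their tail condition (A5), which gives
\begin{equation}\label{eq:A5}
F(\theta)-F^\star\le-c_1\big(n\|\theta-\ts\|^2\big)^\kappa\quad\text{for }\theta\notin B
\end{equation}
with constants $c_1,\kappa>0$. Since $\pi(\ts)=O(n^{p/2})$, the mass $\pi(B^c)$ then decays faster than every power of $n$. Also $\varepsilon\ge n^{-7/2}$ when $m\le n$. Theorem~\ref{thm:upper} thus has the following consequence.

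\begin{corollary}\label{cor:fixed}
Suppose that $p$ is fixed, $m\le n$ and \eqref{eq:A5} holds. Then $\|\cpi-\pi\|_1=O(\varepsilon)$. If $\wt\theta-\ts=O(n^{-1/2})$, this error is $O(n^{-1}m^{-2})$ for $\eta=1$ and $O(n^{-3/2}m^{-2})$ for $\eta=m/(m-1)$.
\end{corollary}

\begin{table}[h]
\centering
\caption{\emph{Order of the perturbation error.} The first three rows have $p$ fixed. The last two columns are sharp.}\label{tab:rates}
\begin{tabular}{lccc}
\toprule
Regime & Stated by QKVT & $\eta=1$ & $\eta=m/(m-1)$\\
\midrule
$\wt n\asymp n$ & $n^{-1}m^{-2}$ & $n^{-1}m^{-2}$ & $n^{-3/2}m^{-2}$\\
$\wt n=n^{2/3}$ & $m^{-2}$ & $n^{-1/6}m^{-2}$ & $n^{-1/6}m^{-2}$\\
$\wt n=n^{3/5}$, $m$ fixed & $n^{1/5}$ & $n^{-1/10}$ & $n^{-1/10}$\\
$\wt\theta=\ts$, $p\le n^{1/3}$ & none & $p^{5/2}n^{-1}m^{-2}$ & $p^4n^{-3/2}m^{-2}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:rates} lists some cases. In our notation the rate in Corollary~1 of QKVT is $z^2$, and
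\[
\varepsilon\le z^2\Big(\frac{\sqrt n}{\wt n}+\sqrt{\frac{\wt n}{n}}\,\Big).
\]
Our rate is therefore of smaller order whenever $\sqrt n\ll\wt n\ll n$. If $\wt n\ll\sqrt n$ and $z\to0$, Theorem~\ref{thm:lower} shows that the rate $z^2$ fails even on $B$. The worst-case error on $B$ tends to zero if and only if
\[
\max\big\{\wt n/n^{1/2},\ m\,\wt n^2/n^{5/4}\big\}\to\infty .
\]
In particular, a bounded subsample size gives a consistent target as soon as $\wt n\gg\sqrt n$.

Part (iii) of Theorem~\ref{thm:upper} replaces the heuristic approximation in Section~3.3 of QKVT. For large $m$ the skewness term in \eqref{eq:Gamma} has coefficient $-1/3$, where their normal approximation gives $-1/2$. The term $\sigma_{LL}^2/(2m)$, which dominates when $\eta=1$ and $\wt\theta=\ts$, is absent from their expression.

\subsection{Perturbation analysis - the tails}\label{sec:tails}
Far from the mode the $X_i$ have order $n$. If the sampled residuals happen to be large and nearly equal, the sample variance is close to zero and the correction in \eqref{eq:est} does nothing. Such subsamples are rare, but they can dominate $R$. The next theorem says when they dominate $\opi$. Write $\phi_\theta$ for the function $\phi$ at $Y(\theta)$, and define
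\[
\Phi(\theta)=F(\theta)+m\max_a\phi_\theta(a),\qquad \Xi=\sup_{\Theta\setminus B}\Phi-\sup_B\Phi .
\]

\begin{thm}\label{thm:tails}
Let $\Theta$ be bounded, and let the constants depend also on $p$ and the diameter of $\Theta$.
\begin{enumerate}
\item For every $m$,
\[
\left|\log\frac{\opi(B^c)}{\opi(B)}-\Xi\right|\le C\log n .
\]
\item Let $\wt\theta=\ts$ and $\alpha>0$, with constants depending also on $\alpha$. If
\[
\max_iX_i(\theta)\le F^\star-F(\theta)-\alpha n\quad\text{for all }\theta\in\Theta\setminus B,
\]
then $\opi(B^c)\le Ce^{-cn}$ for every $m$. If instead there is a $\theta$ such that
\[
X_i(\theta)\ge F^\star-F(\theta)+\alpha n\quad\text{for at least }\alpha n\text{ indices }i,
\]
then $\opi(B)\le Ce^{-cn}$ for every $m\le cn$.
\end{enumerate}
\end{thm}

Note that $\|\opi-\opi^B\|_1=2\opi(B^c)$. In the setting of Corollary~\ref{cor:fixed}, and for a large enough constant $C'$, the uncapped target therefore has error $O(\varepsilon)$ if $\Xi\le-C'\log n$. Its error tends to 2 if $\Xi\ge C'\log n$. In the second case of part (ii), no subsample size $m=o(n)$ repairs the failure.

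\subsection{Accuracy of the unmodified sampler}
Consider now the PM chain $(\theta_t,u_t)$ that uses \eqref{eq:est}, with no cap and no restriction to $B$. It proposes $\theta'$ given $\theta$, and independently proposes $u'$ from a kernel that is reversible with respect to $p_U$. This includes the block proposals of QKVT. We call the chain \emph{standard} if $u'\sim p_U$ and $\theta'-\theta$ is centred Gaussian, with a fixed covariance matrix whose eigenvalues lie in $[1/(Kn),K/n]$ for a constant $K\ge1$.

We also write $\opi^B$ for the joint law proportional to $\wh L\,p_\Theta\,p_U1_B$. Let $\Sigma=(-\nabla^2\ell(\ts))^{-1}$ and $\nu=\mathcal N(\ts,\Sigma)\otimes p_U$, and let $\mathcal L(\theta_t)$ be the law of $\theta_t$.

\begin{thm}\label{thm:chain}
\begin{enumerate}
\item Let $\zeta=\sup_{\theta\in B}\Pr(\|\theta'-\theta\|>\delta/2\mid\theta)$. If the chain starts from $\opi^B$, then
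\[
\|\mathcal L(\theta_t)-\opi^B\|_1\le2t\,(\zeta+Ce^{-cn})\quad\text{for all }t.
\]
\item Let the chain be standard, let its initial law be at most $K\nu$, and suppose that $mz^2\le K$. With constants depending also on $p$ and $K$, and for $n\ge C$,
\[
\|\mathcal L(\theta_t)-\opi^B\|_1\le n^{-6}\quad\text{for all }t_0\le t\le e^{cn},
\]
where $t_0=\exp(C\sqrt{\log n})$. If $mz\le K$, we may take $t_0=C\log n$.
\item Let the chain be standard and $\Theta$ bounded. With $C$ depending also on $p$, $K$ and the diameter of $\Theta$, and for any initial law,
\[
\|\mathcal L(\theta_t)-\opi\|_1\le2\exp(-te^{-Cn}).
\]
\end{enumerate}
\end{thm}

The condition $mz^2\le K$ corresponds to the tuning rule $\sigma_{LL}^2=O(1)$ of QKVT. The condition $mz\le K$ says that $\wt n$ is at least of order $n^{2/3}$. For $m\le n$ the term $n^{-6}$ is negligible, so Theorem~\ref{thm:upper}(i) and Theorem~\ref{thm:lower} describe the output of the original algorithm throughout $[t_0,e^{cn}]$. Parts (i) and (ii) do not require $\opi$ to exist. Part (iii) shows that the time scale $e^{cn}$ is sharp up to the constant in the exponent.

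\section{Applications}\label{sec:app}

\subsection{Logistic regression}
Let $\ell_i(\theta)=y_ix_i^T\theta-\log(1+e^{x_i^T\theta})$ with $y_i\in\{0,1\}$. Up to the sign of $\theta$, this is the model that QKVT fit to their three real data sets.

\begin{prop}\label{prop:improper}
Let $\Theta=\mathbb R^p$, and let the prior be Gaussian with covariance $\Sigma_0$. For any data and any expansion point such that
\[
\operatorname{tr}\big[\wt H(\wt H+\Sigma_0^{-1})^{-1}\big]>1,
\]
we have $\int\E_{p_U}[\wh L(\theta,u)]\,p_\Theta(\theta)\,d\theta=\infty$ for every $m$.
\end{prop}

The trace is the effective number of parameters. It exceeds one whenever $p\ge2$ and $\wt H\succ\Sigma_0^{-1}$. A compact parameter space makes $\opi$ proper, but need not make it accurate.

\begin{prop}\label{prop:counter}
Let $p=1$, let the prior be uniform on $[-8,8]$, and let each pair $(x,y)\in\{1,2\}\times\{0,1\}$ occur $n/4$ times. Expand the control variates at the mode $\ts=0$. Then the assumptions of Theorem~1 of QKVT hold, but $\|\opi-\pi\|_1\to2$ as $n\to\infty$, uniformly over $m\le n$.
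\end{prop}

In this example, Theorem~\ref{thm:chain} shows that the standard chain started near the mode has error $O(n^{-1}m^{-2})$ for $C\log n\le t\le e^{cn}$, and error $2-o(1)$ for $t\ge e^{Cn}$. The capped target has error $O(n^{-1}m^{-2})$ by Corollary~\ref{cor:fixed}.

\subsection{Data expanded and other control variates}\label{sec:general}
Lemma~\ref{lem:grad} applies to any control variates. If the residuals are uniformly controlled, we need neither a cap nor Assumptions~\ref{ass:smooth} and~\ref{ass:mode}.

\begin{corollary}\label{cor:general}
Suppose that $\V_\pi[f]\le C_P\,\E_\pi\|\nabla f\|^2$ for all bounded $C^1$ functions $f$. Suppose also that the $d_i$ are $C^1$, with $n|d_i|\le b$ and $n\|\nabla d_i\|\le b'$ on $\Theta$. Then, for an absolute constant $C$,
\[
\|\opi-\pi\|_1\le C\sqrt{C_P}\;b'\min\Big\{1,\ \frac{\beta b}{m}+\frac{b^2}{m^2}\Big\}.
\]
\end{corollary}

The data expanded control variates of QKVT, which their Theorem~1 does not cover, are second order expansions in the data within clusters of radius $\epsilon$. If the log density and its $\theta$-gradient have bounded third derivatives in the data, then $b,b'=O(n\epsilon^3)$. With $C_P=O(1/n)$ and $\eta=m/(m-1)$, the error is $O(n^{5/2}\epsilon^9m^{-2})$.

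With no control variates, and with $\ell_i$ and $\nabla\ell_i$ bounded, the error is $O(n^{5/2}m^{-2})$ for either value of $\eta$. Under these conditions the positive estimator \eqref{eq:est} thus has a bound smaller by a factor $\sqrt n$ than the one that \citet[Theorem~1(a)]{lu} obtain for their signed estimator under different conditions.

\section{Conclusions and Future Research}
We have determined the worst-case perturbation error of the bias-corrected difference estimator as a function of the sample size, the subsample size, the dimension and the accuracy of the expansion point. The rate holds for the capped estimator in stationarity, and for the original estimator over exponentially long runs. The stationary distribution of the original sampler can be far from the posterior, so we recommend the cap together with the divisor $m-1$.

Three limitations remain. Theorem~\ref{thm:lower} concerns the estimators \eqref{eq:est} and \eqref{eq:cap}, and is not a lower bound for all subsampling methods. The constants are free of $p$ for given $(\lambda,M)$, but $M$ usually grows with $p$ in regression, where the structure of the model may give better bounds. Finally, we bound the burn-in only for independent proposals of $u$. For block proposals with $\sigma_{LL}^2\gg1$, our results describe the target and its persistence, but not the mixing time.

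\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}Supplement to `Sharp Perturbation Bounds for Subsampling MCMC'\end{center}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $S=\sum_jY_{u_j}$, so that $\log W=S+\eta S^2/(2m)-(\eta/2)\sum_jY_{u_j}^2$. If $a\sim\mathcal N(1,\eta/m)$, then $\E_a[e^{aS}]=\exp(S+\eta S^2/(2m))$. Hence
\begin{equation}\label{eq:HS}
W=\E_a\prod_{j=1}^m\exp\big(aY_{u_j}-\eta Y_{u_j}^2/2\big).
\end{equation}
Averaging over the independent $u_j$ gives the integral formula.

Since $\Lambda$ is convex, $\phi''\ge-1/\eta$. Thus $\phi(a)\ge\phi(a_0)-(a-a_0)^2/(2\eta)$ at a maximizer $a_0$, and integration gives the lower bound. Next, $|\Lambda'|\le\|Y\|_\infty$. With $J=\{a:|a-1|\le\eta\|Y\|_\infty\}$, it follows that
\[
\phi(a)\le\max\phi-\operatorname{dist}(a,J)^2/(2\eta).
\]
Therefore $R\le e^{m\max\phi}\big(1+|J|\sqrt{m/(2\pi\eta)}\big)$. This gives the upper bound because $\eta\le2$.
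\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
We may assume that $\|V\|_\infty=1$. Put $x=\|Y\|_\infty$. Let $\rho$ be the probability density proportional to $e^{m\phi}$, and let $\av{\cdot}_a$ be the average over $i$ with weights proportional to $e^{aY_i-\eta Y_i^2/2}$. Then $\Lambda'(a)$ and $\Lambda''(a)$ are the mean and the variance of $Y$ under $\av\cdot_a$. The density $\rho$ has Gaussian tails, which justifies the differentiations and integrations by parts below. Lemma~\ref{lem:exact} gives
\begin{equation}\label{eq:D}
D(Y,V)=\E_\rho\av{V(a-\eta Y)}_a .
\end{equation}

\emph{Part (i).} Integration by parts gives $\E_\rho[\phi']=0$ and $m\E_\rho[(\phi')^2]=-\E_\rho[\phi'']$. Hence
\begin{equation}\label{eq:fisher}
\E_\rho[\Lambda'']=1/\eta-m\,\E_\rho[(\phi')^2]\le1/\eta .
\end{equation}
Since $a-\eta\Lambda'=1-\eta\phi'$,
\[
\E_\rho\av{(a-\eta Y)^2}_a=\E_\rho\big[(1-\eta\phi')^2+\eta^2\Lambda''\big]
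=1+\eta-\eta^2(m-1)\E_\rho[(\phi')^2]\le3 .
\]
The Cauchy--Schwarz inequality in \eqref{eq:D} proves (i).

\emph{Part (ii).} For $x>1/2$ the claim follows from (i), so let $x\le1/2$. All implied constants below are absolute. We have $\Lambda''\le x^2$, and so $\phi''\le-1/4$. The mode $a_0=1+\eta\Lambda'(a_0)$ lies in $[0,2]$. Integration by parts gives
\[
\E_\rho|a-a_0|^{k+2}\le\frac{4(k+1)}m\,\E_\rho|a-a_0|^k,
\]
so every fixed moment of $\rho$ is bounded uniformly in $m$. Since $\av Y=0$, we have $\Lambda'(0)=O(x^3)$, and therefore $|\Lambda'(a)|\le Cx^2(1+|a|)$.

For a polynomial $f$, another integration by parts gives
\[
\E_\rho[(a-1)f]=\eta\,\E_\rho[\Lambda'f]+(\eta/m)\,\E_\rho[f'].
\]
Taking $f=1,a,a^2$ in turn yields
\[
\E_\rho[a]=1+O(x^2),\quad \E_\rho[a^2]=1+\frac\eta m+O(x^2),\quad \E_\rho[a^3]=1+\frac{3\eta}m+O(x^2).
\]
By the definition of $\beta$,
\begin{equation}\label{eq:hermite}
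\E_\rho[a^2-\eta]=\beta+O(x^2),\qquad \E_\rho[a^3-3\eta a]=3\beta-2+O(x^2).
\end{equation}

Now fix $a$, and let $\psi(t)$ be $\av{V(a-\eta Y)}_a$ with $Y$ replaced by $tY$ everywhere, including in the weights. Here $0\le t\le1$. The $t$-derivative of a weighted average of a vector $G(t)$ is the weighted average of $G'(t)$ plus the weighted covariance of $G(t)$ and $aY-\eta tY^2$. Applying this rule three times shows that $|\psi'''|\le Cx^3(1+|a|)^4$. The normalizing constant of the weights is $1+O(t^2)$ as $t\to0$, and $\av V=0$. Taylor's theorem therefore gives
\[
\psi(1)=(a^2-\eta)\av{VY}+\tfrac12(a^3-3\eta a)\av{VY^2}+O\big(x^3(1+|a|)^4\big).
\]
Taking expectations under $\rho$ and using \eqref{eq:hermite} proves (ii).

\emph{Part (iii).} Use (ii) for $x\le1/2$ and (i) for $x>1/2$.
\end{proof}

From now on we write $v=\theta-\ts$ and $s=\|v\|$. We take $r_0\le\delta/3$ and decrease it finitely many times. Since $n\ge r_0^{-2}$, this also makes $n$ as large as we need. Assumption~\ref{ass:smooth} and $\|\theta-\wt\theta\|\le r+s$ give
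\begin{equation}\label{eq:X}
\|X\|_\infty\le\tfrac13Mn(r+s)^3,\qquad \max_i\|\nabla X_i\|\le Mn(r+s)^2 .
\end{equation}
By \eqref{eq:W}, $\log W\le\max_iX_i$. By Lemma~\ref{lem:grad}(i) and $R(0)=1$,
\begin{equation}\label{eq:crude}
|\log R|\le\sqrt3\,\|X\|_\infty,\qquad\|\nabla\log R\|\le\sqrt3\,Mn(r+s)^2 .
\end{equation}
On $B$ we have $-\nabla^2F\succeq(\lambda n-Mn\delta-M)I\succeq(\lambda n/2)I$.

\subsection*{Proof of Theorem~\ref{thm:upper}}
We first control the tails of the capped target.

\begin{lemma}\label{lem:cap}
The estimators $\wh L^{\mathrm{cap}}$ and $\wh L$ agree on $B$. The density $\cpi$ is proper, and
\[
\opi^B(s\ge\delta/2)\le\cpi(s\ge\delta/2)\le Ce^{-cn}.
\]
\end{lemma}

\begin{proof}
We have $(\lambda n/2)I\preceq\wt H\preceq CnI$. On $B$, $\|\theta-\wt\theta\|\le2\delta$, so
\[
\wh d\le\tfrac16Mn\|\theta-\wt\theta\|^3\le\tfrac18\lambda n\|\theta-\wt\theta\|^2 .
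\]
The cap is thus inactive on $B$. Once $\cpi$ is known to be proper, $\opi^B$ is $\cpi$ conditioned on $B$, which gives the first inequality.

Everywhere, $\log\wh L^{\mathrm{cap}}\le Q:=q+\frac14(\theta-\wt\theta)^T\wt H(\theta-\wt\theta)$. The quadratic $Q$ has Hessian $-\wt H/2$, and it satisfies $Q(\ts)\le\ell(\ts)+Cnr^2$ and $\|\nabla Q(\ts)-\nabla\ell(\ts)\|\le Cnr$. Since $\nabla F(\ts)=0$, for $s\ge\delta/2$ and $r_0$ small,
\[
Q+\log p_\Theta\le F^\star+Cnr(r+s)-\tfrac18\lambda ns^2+\tfrac12Ms^2\le F^\star-\tfrac1{16}\lambda ns^2 .
\]
For $s\le r$, \eqref{eq:X} and \eqref{eq:crude} give $F+\log R\ge F^\star-Cnr^2$. In polar coordinates, the unnormalized mass of $\{s\ge\delta/2\}$ divided by that of $\{s\le r\}$ is therefore at most
\[
e^{Cnr^2}\int_{\delta/2}^\infty\frac ps\Big(\frac sr\Big)^pe^{-\lambda ns^2/16}\,ds .
\]
Because $p\le nr^2$, we have $(s/r)^p\le e^{ps/r}\le e^{nrs}$. For small $r_0$ the display is at most $Ce^{-cn}$.
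\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
For $j\in\{0,2\}$ let $\pi_j\propto R^j\pi1_B$. By \eqref{eq:crude} and $7M\delta\le\lambda/4$, on $B$,
\[
-v^T\nabla\log\pi_j\ge\tfrac12\lambda ns^2-7Mn(r^2s+s^3)\ge\tfrac14\lambda n(s^2-r^2).
\]
For $k\ge0$ the vector field $s^kv\,\pi_j$ has nonnegative outward flux through $\partial B$. The divergence theorem gives
\[
\tfrac14\lambda n\,\E_{\pi_j}[s^{k+2}]\le\big(p+k+\tfrac14\lambda nr^2\big)\E_{\pi_j}[s^k].
\]
Since $p+k\le(k+1)nr^2$, induction over even $k$ shows that
\begin{equation}\label{eq:moments}
\E_{\pi_j}\big[(1+s/r)^{22}\big]\le C .
\end{equation}
Lemma~\ref{lem:grad}(ii)--(iii) and \eqref{eq:X} give
\begin{equation}\label{eq:fine}
\|\nabla\log R\|\le C\sqrt n\,\varepsilon\,(1+s/r)^8,\qquad
\|\nabla(\log R-\Gamma)\|\le C\sqrt n\,gz^3(1+s/r)^{11}.
\end{equation}

A density on a convex set whose log has Hessian at most $-\gamma I$ satisfies $\V[f]\le\gamma^{-1}\E\|\nabla f\|^2$ \citep{bl}. Thus
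\begin{equation}\label{eq:poincare}
\V_{\pi^B}[f]\le\frac2{\lambda n}\,\E_{\pi^B}\|\nabla f\|^2 .
\end{equation}
Apply this to $w=\opi^B/\pi^B\propto R$, and put $\chi^2=\V_{\pi^B}[w]$. Since $w^2\pi^B=(1+\chi^2)\pi_2$,
\begin{equation}\label{eq:chi}
\chi^2\le\frac2{\lambda n}(1+\chi^2)\,\E_{\pi_2}\|\nabla\log R\|^2\le C\varepsilon^2(1+\chi^2).
\end{equation}
For $\varepsilon\le c$ this gives $\chi\le C\varepsilon$. The Cauchy--Schwarz inequality then yields (ii) and $\|\opi^B-\pi^B\|_1\le C\varepsilon$. The latter bound is trivial for $\varepsilon>c$. Finally, $\|\cpi-\opi^B\|_1=2\cpi(B^c)$ and $\|\pi-\pi^B\|_1=2\pi(B^c)$, so Lemma~\ref{lem:cap} completes (i).
\end{proof}

\begin{proof}[Proof of part (iii)]
All expectations here are under $\pi^B$. Let $f=\log R-\E[\log R]$ and $k=\log\E[e^f]\ge0$, so that $\log w=f-k$. By \eqref{eq:moments}--\eqref{eq:poincare},
\[
\E[f^2]\le C\varepsilon^2,\qquad \E\big|f-(\Gamma-\E[\Gamma])\big|\le Cgz^3 .
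\]
Since $\E[w\log w]\ge0$, we have $k\le\E[wf]=\E[(w-1)f]\le C\varepsilon^2$. The function $w-1-\log w$ is nonnegative and has mean $k$. It follows that $\E|w-1-f|\le2k\le C\varepsilon^2$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Here $\|X\|_\infty\le2b$ and $\|\nabla X_i\|\le2b'$. Hence $R$ is bounded, and Lemma~\ref{lem:grad}(iii) gives
\[
\|\nabla\log R\|\le A:=Cb'\min\{1,\beta b/m+b^2/m^2\}.
\]
As in \eqref{eq:chi}, $\chi^2=\V_\pi[\opi/\pi]$ satisfies $\chi^2\le C_PA^2(1+\chi^2)$. This proves the claim if $C_PA^2\le1/2$, and otherwise the claim is trivial.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lower}}
Let $\xi\in\mathbb R^n$ have $2n/3$ entries equal to $1$ and $n/3$ entries equal to $-2$. Then $\av\xi=0$, $\av{\xi^2}=2$ and $\av{\xi^3}=-2$.

\begin{lemma}\label{lem:twopoint}
There is an absolute constant $x_0\in(0,1)$ such that $D(x\xi,\xi)\ge\beta x+x^2$ for $0\le x\le x_0$. Moreover, $D(x\xi,\xi)\ge1/2$ for $x\ge3$.
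\end{lemma}

\begin{proof}
Lemma~\ref{lem:grad}(ii) gives $D(x\xi,\xi)=2\beta x+(2-3\beta)x^2+O(x^3)$, which proves the first claim.

For the second, let $f$ be the fraction of the draws with $\xi_{u_j}=-2$. The sample variance of the $Y_{u_j}$, with divisor $m$, is $9x^2f(1-f)$. Hence $m^{-1}\log W=x-3fx-\frac92\eta x^2f(1-f)$. Writing $\E_W$ for expectation under $Wp_U/R$,
\[
D(x\xi,\xi)=1-3\E_W[f]-9\eta x\,\E_W[f(1-f)].
\]
By \eqref{eq:HS}, we can sample from $Wp_U/R$ by drawing $a\sim\rho$ and then drawing the $u_j$ independently with the weights of $\av\cdot_a$. So \eqref{eq:fisher} gives
\[
9x^2\,\E_W[f(1-f)]\le\E_\rho[\Lambda'']\le1/\eta .
\]
For $k>m/2$, the $W$-probability of $\{mf=k\}$ is $(e^{-3x}/2)^{2k-m}$ times that of $\{mf=m-k\}$. The event $\{f>1/2\}$ therefore has $W$-probability at most $e^{-3x}/2$. Since $f\le2f(1-f)+1_{\{f>1/2\}}$,
\[
D(x\xi,\xi)\ge1-\frac2{3x^2}-\frac32e^{-3x}-\frac1x\ge\frac12\qquad\text{for }x\ge3. \qedhere
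\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Theta$ be the closed unit ball with the uniform prior. Choose $\wt\theta$ with $\|\wt\theta\|^2=r^2-p/n$, and put
\[
\ell_i(\theta)=-\tfrac12\|\theta\|^2+\mu\,\xi_i\|\theta-\wt\theta\|^3,\qquad 0<\mu\le\mu_1:=M/12 .
\]
Up to an additive constant, these are log success probabilities of binary observations. The Hessian of $\|\cdot\|^3$ is 6-Lipschitz and $\ell=-n\|\theta\|^2/2$, so both assumptions hold with $\ts=0$. The residuals are $d_i=\mu\xi_i\|\theta-\wt\theta\|^3$.

Let $N=\sqrt n\,r\ge1$ and $U=(n\|\theta-\wt\theta\|^2-N^2)/N$. Then $Y=x\xi$ with $x=\mu z(1+U/N)^{3/2}$. For $0\le U\le3$ we have $\mu z\le x\le8\mu z$ and $m\,dx/dU\ge\mu mz/N=\mu g$.

If $\mu_1z\ge3$, take $\mu=\mu_1$, so that $x\ge3$. Otherwise take $\mu=\mu_1x_0/24$, so that $x\le x_0$. In both cases Lemma~\ref{lem:twopoint} gives
\begin{equation}\label{eq:slope}
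\frac{d\log R}{dU}\ge c\varepsilon\qquad\text{for }0\le U\le3 .
\end{equation}

Let $A_1=\{0\le U\le1\}$ and $A_2=\{2\le U\le3\}$. Both lie in $\{s\le3r\}\subseteq B$. Under $\mathcal N(0,I/n)$, the variable $n\|\theta-\wt\theta\|^2$ is noncentral chi-squared, with mean $N^2$ and variance in $[2N^2,4N^2]$. Its standardized version tends to a standard normal as $N\to\infty$. For bounded $N$, the dimension $p\le N^2$ takes finitely many values and the noncentrality ranges over a compact set, on which the probabilities of $A_1$ and $A_2$ are positive and continuous. Both probabilities are therefore bounded below by an absolute constant. They are no smaller under $\pi$ or $\pi^B$.

On $B$, the ratio of any of $\opi,\opi^B,\cpi$ to either of $\pi,\pi^B$ is a constant multiple of $R$. By \eqref{eq:slope}, this ratio is at most $e^{-c\varepsilon/2}$ throughout $A_1$ or at least $e^{c\varepsilon/2}$ throughout $A_2$. Integrating over the corresponding set proves the theorem.
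\end{proof}

\subsection*{Proof of Theorem~\ref{thm:tails}}
\begin{proof}[Proof of part (i)]
Put $T=F+\log R$, so that $\opi\propto e^T$. Since $\Theta$ is bounded, $\|X\|_\infty\le Cn$, and Lemma~\ref{lem:exact} gives $0\le T-\Phi\le C\log n$. By the assumptions and \eqref{eq:crude}, $T$ is $Cn$-Lipschitz.

Let $A$ be $B$ or $\Theta\setminus B$. Every $\theta\in A$ is within distance $C/n$ of a ball of radius $\delta/n$ contained in $A$. If $s\le\delta$ or $s\ge3\delta/2$, take the ball $(1-1/n)\theta+B/n$. Otherwise take the ball centred at $\theta+2\delta v/(ns)$. It follows that $\log\int_Ae^T=\sup_AT+O(\log n)$, and hence
\begin{equation}\label{eq:odds}
\log\frac{\opi(B^c)}{\opi(B)}=\sup_{\Theta\setminus B}T-\sup_BT+O(\log n)=\Xi+O(\log n).
\end{equation}
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\wt\theta=\ts$. On $B$ we have $T\le F^\star-\lambda ns^2/4+Mns^3/3\le F^\star$, with equality at $\ts$. Thus
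\begin{equation}\label{eq:supB}
\sup_BT=F^\star .
\end{equation}
Under the first condition, $T\le F+\max_iX_i\le F^\star-\alpha n$ outside $B$, and \eqref{eq:odds} gives the claim.

Under the second condition, let $m\le n$ and cover the range of the $Y_i(\theta)$ by at most $Cn/m$ intervals of length one. One of them contains $Y_i(\theta)$ for at least $\alpha m/C$ of the given indices. All $m$ draws come from these indices with probability at least $(\alpha m/(Cn))^m$. On that event the quadratic term in \eqref{eq:W} is at most $m/4$. Therefore
\[
T(\theta)\ge F^\star+\alpha n-\frac m4-m\log\frac{Cn}{\alpha m}\ge F^\star+\frac{\alpha n}2\qquad\text{for }m\le cn .
\]
By \eqref{eq:supB}, $\theta\notin B$, and \eqref{eq:odds} completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:chain}}
\begin{proof}[Proof of part (i)]
Couple the chain with the one that also rejects every proposal outside $B$. The second chain is stationary with law $\opi^B$, and the two agree until such a proposal is made. At any step this requires $s\ge\delta/2$ or a proposed move longer than $\delta/2$. Lemma~\ref{lem:cap} and a union bound prove the claim, even for the joint law of $(\theta_t,u_t)$.
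\end{proof}

\begin{proof}[Proof of part (ii)]
\emph{Step 1: a set on which the weights are moderate.}
For $s\le\max\{r,n^{-1/3}\}$, \eqref{eq:X} gives $\|X\|_\infty\le C(1+mz)$, and so $m\|Y\|_\infty^2\le C$. The quadratic term in \eqref{eq:W} is then bounded, and Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
p_U(|\log W|>x)\le Ce^{-cx^2}\quad\text{for }x\ge0 .
\end{equation}
In this region, therefore, $c\le R\le C$ and $\E_{p_U}[W^2]\le C$. If $mz\le K$, then also $|\log W|\le C$.

Take a large constant $C_1$. Put $\tau=C_1$ if $mz\le K$, and $\tau=C_1\sqrt{\log n}$ otherwise. In both cases $e^\tau=n^{o(1)}$. Define
\[
G=\{(\theta,u):s\le n^{-1/3},\ |\log W|\le\tau\}.
\]
Then $\nu(G^c)\le n^{-20}$. The same bound holds for a proposal made from a state with law $\nu$, because $\theta'$ is then Gaussian with mean $\ts$ and covariance $O(1/n)$, and $u'\sim p_U$.

For $r\le s\le\delta$ we have $\log R\le\frac83Mns^3\le\lambda ns^2/8$. Hence $e^{F-F^\star}R\le Ce^{-\lambda ns^2/8}$ on $B$, while $\int_Be^{F-F^\star}R\ge cn^{-p/2}$. This gives $\opi^B(s>n^{-1/3})\le Ce^{-cn^{1/3}}$. For $s\le n^{-1/3}$,
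\[
\Delta:=F-F^\star+\tfrac12v^T\Sigma^{-1}v=O(ns^3+s^2)=O(1),
\]
so $d\opi^B/d\nu\le CW$ there. The Cauchy--Schwarz inequality now gives $\opi^B(G^c)\le Cn^{-10}$.

\emph{Step 2: an auxiliary chain.}
On $\mathbb R^p\times\{1,\dots,n\}^m$, let $\wt\pi\propto f\nu$, where $f=e^\Delta W$ on $G$ and $f=1$ elsewhere. Then $|\log f|\le2\tau$. The laws $\wt\pi$ and $\opi^B$ are proportional on $G$, so $\|\wt\pi-\opi^B\|_1\le Cn^{-10}$. Let $P_0$ and $\wt P$ be the Metropolis kernels with the given proposal and with targets $\nu$ and $\wt\pi$.

The Metropolis kernel for $\mathcal N(0,I_p)$ with a fixed isotropic Gaussian proposal has a positive spectral gap \citep{alpw}. In the coordinates $\Sigma^{-1/2}v$, our proposal density is at least a constant multiple of one such density. The $\theta$-component of $P_0$ therefore has a gap of at least a constant $\gamma>0$. Applying the gap inequality to indicators of small sets shows that its acceptance probability $A(\theta)$ is at least $\gamma$ almost everywhere. With $\mathcal E$ denoting Dirichlet forms and $\overline h=\E_{p_U}[h]$,
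\[
\mathcal E_{P_0}(h)=\mathcal E_{P_0}(\overline h)+\E_\nu\big[A(\theta)\V_{p_U}[h]\big]\ge\gamma\,\V_\nu[h].
\]

We now use the comparison argument of \citet{hs}. Apart from a common normalizing constant, replacing $\nu$ by $f\nu$ multiplies the Dirichlet form by at least $e^{-2\tau}$ and the variance by at most $e^{2\tau}$. So $\wt P$ has a gap of at least $\gamma e^{-4\tau}$. It is also a positive operator, as in \citet{baxendale}. Indeed, with densities taken relative to the product of Lebesgue measure and $p_U$, its accepted moves have the symmetric density
\[
k(\theta-\theta')\min\{\wt\pi(\theta,u),\wt\pi(\theta',u')\},
\]
where $k$ is Gaussian, and both factors are positive semidefinite kernels. The initial law $\nu_0$ satisfies $\nu_0\le Ke^{4\tau}\wt\pi$. Hence
\[
\|\nu_0\wt P^t-\wt\pi\|_1\le Ke^{4\tau}\exp(-\gamma e^{-4\tau}t),\qquad \nu_0\wt P^t\le Ke^{8\tau}\nu .
\]
The first bound is at most $n^{-7}$ at $t_1=\lceil C_2e^{4\tau}\log n\rceil$ for a large constant $C_2$. For a suitable $C$ in the statement, $t_1\le t_0$.

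\emph{Step 3: coupling.}
Run the PM chain and the auxiliary chain with the same initial state and the same random numbers. They agree as long as the auxiliary state and its proposal lie in $G$. By Steps 1 and 2, this fails before time $t_1$ with probability at most $2t_1Ke^{8\tau}n^{-20}\le n^{-7}$. The joint law of the PM chain at time $t_1$ is therefore within $Cn^{-7}$ of $\opi^B$. A Markov kernel contracts total variation, so part (i) gives
\[
\|\mathcal L(\theta_t)-\opi^B\|_1\le Cn^{-7}+2t\,(\zeta+Ce^{-cn})\quad\text{for }t\ge t_1 .
\]
For the Gaussian proposal, $\zeta\le Ce^{-cn}$. Decreasing $c$ proves the claim.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $J=\wh Lp_\Theta=e^FW$. On the bounded set $\Theta$, \eqref{eq:X} and \eqref{eq:crude} give $\sup J\le e^{F^\star+Cn}$ and $\int\E_{p_U}[J]\,d\theta\ge e^{F^\star-Cn}$. The proposal density for $\theta'$ is at least $e^{-Cn}$ on $\Theta$, and the acceptance probability is at least $J(\theta',u')/\sup J$. From every state, the transition kernel is thus at least $e^{-Cn}$ times the joint invariant law. Doeblin's coupling argument gives the result.
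\end{proof}

\section{Calculations for logistic regression}\label{sec:logproofs}

\begin{proof}[Proof of Proposition~\ref{prop:improper}]
Write $-\nabla^2\ell_i(\wt\theta)=H_i=\omega_ix_ix_i^T$, with $\omega_i>0$, and let $A=\wt H+\Sigma_0^{-1}$. The trace condition says that $\sum_i\omega_ix_i^TA^{-1}x_i>1$. Hence $n\omega_ix_i^TA^{-1}x_i>1$ for some $i$. For $e=A^{-1}x_i$,
\[
e^T(nH_i-A)e=x_i^TA^{-1}x_i\,\big(n\omega_ix_i^TA^{-1}x_i-1\big)>0 .
\]
With probability $n^{-m}$ every draw equals $i$, and then $\wh L=\exp(q+n\ell_i-nq_i)$. Since $\ell_i(\theta)\ge-\log2-|x_i^T\theta|$,
\[
\log\big(\E_{p_U}[\wh L]\,p_\Theta\big)\ge\tfrac12\theta^T(nH_i-A)\theta-C'(1+\|\theta\|),
\]
where $C'$ does not depend on $\theta$. The right side tends to infinity as $\|\theta\|\to\infty$ in an open cone around $e$, so the integral diverges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
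We have $\ell_i(\theta)=(y_i-\frac12)x_i\theta-\log(2\cosh(x_i\theta/2))$, whose third derivative is bounded. Summing gives
\[
F(\theta)-F^\star=-\tfrac n2\big(\log\cosh(\theta/2)+\log\cosh\theta\big).
\]
This is $n$ times a fixed smooth function, which is strongly concave on $[-8,8]$ and has its maximum at $0$. Conditions (A1)--(A5) of QKVT therefore hold with $\kappa=1$. Our assumptions also hold, and $\pi(B)\to1$.

Taylor expansion at $0$ gives $q(\theta)=\ell(0)-5n\theta^2/16$, and $d_i(\theta)=\theta^2/2-\log\cosh\theta$ whenever $x_i=2$. With probability $2^{-m}$ all sampled covariates equal 2, and then the sample variance vanishes. Hence
\[
T(\theta)-F^\star\ge n\big(\tfrac3{16}\theta^2-\log\cosh\theta\big)-m\log2 .
\]
At $\theta=8$ and for $m\le n$, the right side is at least $(4-\log2)n>3n$. By \eqref{eq:odds} and \eqref{eq:supB}, $\opi(B)\le n^Ce^{-3n}$. Thus
\[
\|\opi-\pi\|_1\ge2\big(\pi(B)-\opi(B)\big)\to2 . \qedhere
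\]
\end{proof}

The proof in QKVT expands $R(\theta)$ at a fixed $\theta$ by a Bernstein-type inequality, which requires $n\max_i|d_i(\theta)|/m$ to be small. The expansion is then integrated over $\Theta$ with a constant that does not depend on $\theta$. Propositions~\ref{prop:improper} and~\ref{prop:counter} show that this uniformity does not hold.

\end{document}
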